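\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\one}{\mathbf{1}}

\title{The growth rate of maximal sets of a given diameter in Hamming cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how large an inclusion-maximal set of diameter $d$ in the infinite Hamming cube over $n$ letters can be if it contains no ball of radius $1$. For $n=2$ we show that the answer is $(16/\sqrt{27}-o(1))^d$. For large $n$ we show that the base of the exponential is $n\bigl(1+\frac1{n-1}\bigr)^{1/(n-1)}=n+\frac1n+O(n^{-2})$, up to an error that is exponentially small in $n$. This improves the bound $n+8n^{2/3}$ of Bukh and Saatashvili. It also shows that, contrary to their expectation, the $d$-dimensional cube is not extremal for any fixed alphabet once $d$ is large.
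\end{abstract}

\section*{Introduction}
\paragraph{Motivation.}
Let $[n]=\{0,1,\dotsc,n-1\}$, and write $\dist$ for the Hamming distance on $[n]^\infty$. A set is \emph{$d$-maximal} if it has diameter $d$ and no proper superset does. Such a set may be infinite, as balls of radius $d/2$ show. Answering a question of Briggs, Feng and Wells \cite{BFW}, Bukh and Saatashvili \cite{BS} proved that a $d$-maximal set containing no ball of radius $1$ (a \emph{$1$-ball}) has bounded size. Denote the largest size of such a set by $f(n,d)$. Their main theorem, together with the example of the cube $[n]^d$, gives
\[
 n^d\le f(n,d)\le d^2(n+8n^{2/3})^d.
\]
For the binary alphabet they showed that $(2.59+o(1))^d\le f(2,d)\le(4-10^{-10})^d$ when $d$ is large. They suspected that $f(n,d)=n^d$ for all sufficiently large $n$. We know of no later improvement of these bounds.

\paragraph{Upper bounds.}
Put
\[
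 \gamma_2=\frac{16}{\sqrt{27}}=3.079\ldots,\qquad
 \gamma_n=n\Bigl(1+\frac1{n-1}\Bigr)^{1/(n-1)}\quad\text{for }n\ge3.
\]
Thus $\gamma_n>n$ for every $n$, and $\gamma_n=n+1/n+O(n^{-2})$.

\begin{theorem}\label{thm:large}
If $n$ is larger than an absolute constant, then for every $d$
\[
 f(n,d)\le\bigl(\gamma_n+e^{-n/300}\bigr)^d.
\]
\end{theorem}

A second argument applies to every alphabet.

\begin{theorem}\label{thm:small}
For every $d$ we have $f(2,d)\le\gamma_2^d$. For every $d$ and every $n\ge3$ we have $f(n,d)\le\bigl(n(1+\frac1{n-1})^{n/(2n-2)}\bigr)^d$.
\end{theorem}

\paragraph{Sets larger than the cube.}
The constant $\gamma_n$ in these theorems cannot be lowered.

\begin{theorem}\label{thm:constr}
For every fixed $n\ge2$ we have $f(n,d)\ge(\gamma_n-o(1))^d$ as $d\to\infty$.
\end{theorem}

So the growth rate of $f(2,d)$ is exactly $16/\sqrt{27}$, and for no fixed $n$ is the cube extremal for all $d$. The cube does become extremal if $n$ is allowed to grow with $d$.

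\begin{proposition}\label{prop:cube}
If $n\ge20d^2$, then $f(n,d)=n^d$, and only cubes attain this size.
\end{proposition}

We expect that the growth rate equals $\gamma_n$ for all $n\ge3$ as well, but we have not proved this. For large $n$ an exponentially small gap remains. For $n=3$ our results place the rate between $3.67$ and $4.07$.

\paragraph{Origin of the constant and of the methods.}
By the theorems of Kleitman \cite{Kl} and of Ahlswede and Khachatrian \cite{AK}, the largest set of diameter $d$ in dimension $nd/(n-1)$ has size $(\gamma_n+o(1))^d$. We do not use these theorems, but our construction is built around their extremal sets.

The upper bounds start from the observation in \cite{BS} that every word is far from some element of the set, and that this forces some symbols to be popular. Lemma~\ref{lem:weak} is a weighted form of this idea. Its binary unweighted case is closely related to the random walk with which Fischer and Habib \cite{FH} solve the binary closest string problem in about $4^d$ steps. Restricting two families one coordinate at a time is an idea of Frankl and R\"odl \cite{FR}. Our use of spread families follows \cite{ALWZ,KZ}. Equidistant codes were used to build maximal sets in \cite{BFW}.

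\section{A weak upper bound, and the proof of Proposition~\ref{prop:cube}}\label{sec:weak}
Call a set $S\subset[n]^\infty$ \emph{$d$-wide} if its diameter is at most $d$ and for every word $y$ there is $r\in S$ with $\dist(r,y)\ge d$.

As noted in \cite{BS}, a $d$-maximal set $S$ without $1$-balls is $d$-wide. Indeed, if $y$ were within $d-1$ of all of $S$, then maximality would put the $1$-ball around $y$ in $S$. Conversely, a $d$-wide set extends to a $d$-maximal set, which is still $d$-wide. This extension contains no $1$-ball, since every word $y$ has a neighbour at distance more than $d$ from the corresponding $r$. So $f(n,d)$ is the largest size of a $d$-wide set.

We record two computations. Let $X$ be a random word, and let $p_i(c)=\Pr[X_i=c]$. If $p_i(y_i)-p_i(c)\ge\rho$ for all $i$ and all $c\ne y_i$, then for every word $r$
\begin{equation}\label{eq:gap}
 \E\dist(X,r)\ge\E\dist(X,y)+\rho\dist(y,r).
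\end{equation}
Next, let $Z=\sum_{x\in A}\lambda^{\dist(x,y)}$ for a finite set $A$ and $0<\lambda<1$. Let $X$ take the value $x\in A$ with probability $\lambda^{\dist(x,y)}/Z$. Then $\lambda\frac{\partial}{\partial\lambda}\log Z=\E\dist(X,y)$, and replacing $y_i$ by another symbol $c$ multiplies $Z$ by
\begin{equation}\label{eq:flip}
 1+(1-\lambda)\bigl(p_i(c)/\lambda-p_i(y_i)\bigr).
\end{equation}

\begin{lemma}\label{lem:weak}
If $S$ is $d$-wide, then for every word $y$ and every $0<\lambda\le1$
\[
 \sum_{x\in S}\lambda^{\dist(x,y)}\le\bigl(1+(n-1)\lambda\bigr)^{nd/(n-1)}.
\]
In particular, $\abs S\le n^{nd/(n-1)}$.
\end{lemma}
\begin{proof}
Fix a finite nonempty $A\subset S$ and numbers $N>nd/(n-1)$ and $0<\lambda_1<1$. It suffices to show that $Z/(1+(n-1)\lambda)^N\le1$ for all $y$ and all $\lambda\in[0,\lambda_1]$, where $0^0=1$. This ratio attains its maximum, because we may assume that $y$ agrees with $A$ in the coordinates where $A$ is constant. At $\lambda=0$ the ratio is at most $1$.

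Suppose that the maximum is attained at $(y,\lambda)$ with $\lambda>0$. The derivative in $\lambda$ is nonnegative there, so
\[
 \E\dist(X,y)\ge\frac{N(n-1)\lambda}{1+(n-1)\lambda}.
\]
By \eqref{eq:flip} we have $p_i(c)\le\lambda p_i(y_i)$ whenever $c\ne y_i$. Hence $p_i(y_i)\ge1/(1+(n-1)\lambda)$, and \eqref{eq:gap} holds with $\rho=(1-\lambda)/(1+(n-1)\lambda)$. Taking $r\in S$ with $\dist(r,y)\ge d$, we reach the contradiction
\[
 d\ge\E\dist(X,r)\ge\frac{N(n-1)\lambda+d(1-\lambda)}{1+(n-1)\lambda}>d.\qedhere
\]
\end{proof}

Since $d$-wide sets are finite, we may regard them as subsets of $[n]^M$ for a finite $M$, and it is enough to test the definition on words $y\in[n]^M$. The product of a $d$-wide set and a $d'$-wide set is $(d+d')$-wide. By Fekete's lemma,
\begin{equation}\label{eq:fekete}
 \lim_{d\to\infty}f(n,d)^{1/d}=\sup_{d\ge1}f(n,d)^{1/d}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
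Let $S$ be $d$-wide. We may assume that two words $a,b\in S$ differ in the first $d$ coordinates and are zero in all others. Say that $x\in S$ has \emph{height} $j$ if it has $j$ nonzero symbols outside the first $d$ coordinates. If all heights are zero, then $S$ lies in a cube. Otherwise fix a word of positive height. Every word of height zero agrees with it in one of the first $d$ coordinates, so there are at most $dn^{d-1}$ words of height zero.

Among the first $d$ coordinates, a word of height $j\ge1$ agrees with $a$ on some $j$-set and with $b$ on a disjoint $j$-set. Fix these two sets. Let $y$ copy $a$ and $b$ on them, be uniformly random on the other $d-2j$ of the first $d$ coordinates, and be zero elsewhere. With $\lambda=1/(n-1)$, each word $x$ under consideration has $\E\lambda^{\dist(x,y)}=(n-1)^{-j}(2/n)^{d-2j}$. By Lemma~\ref{lem:weak} there are at most $2n^d(4/n)^j$ such words. Therefore
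\[
 \abs S\le n^d\Bigl(\frac dn+2\sum_{j\ge1}(4d^2/n)^j\Bigr)<n^d.\qedhere
\]
\end{proof}

\section{Large alphabets: proof of Theorem~\ref{thm:large}}
A measure on the subsets of a finite set $U$ is \emph{$R$-spread} if, for every $\sigma\subset U$, the sets containing $\sigma$ have total mass at most $R^{-\abs\sigma}$. The next lemma is a version of the main lemma of \cite{ALWZ}. We include its proof by the method of Park and Pham \cite{PP}.

\begin{lemma}\label{lem:spread}
Let $\mu$ be an $R$-spread probability measure on sets of size at most $s$, and let $1\le J\le R/32$ be an integer. Let $W$ be a uniformly random subset of $U$. With probability at least $1-J2^{-s/2^J}$, some set $H$ in the support of $\mu$ satisfies $\abs{H\setminus W}\le s/2^J$.
\end{lemma}
\begin{proof}
Let $V$ contain each element independently with probability $p=16/R$. For $H$ in the support, let $T(H,V)$ be a smallest set of the form $H'\setminus V$, where $H'\subset H\cup V$ is in the support. Note that $T(H,V)\subset H$.

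The expected mass of the sets $H$ with $\abs{T(H,V)}>s/2$ is at most $\sum\Pr[V]R^{-\abs T}$, where the sum is over the pairs $(V,T)$ with $\abs T>s/2$ that occur. We have $\Pr[V]\le p^{-\abs T}\Pr[V\cup T]$. Given the union $V\cup T$, fix any set of the support that it contains. By minimality $T$ is a subset of this set, so at most $2^s$ pairs have a given union. The sum is thus at most $2^s16^{-s/2}=2^{-s}$.

Discard these sets $H$, and move the mass of every other $H$ to $T(H,V)$. The result is an $R$-spread measure on sets of size at most $s/2$. Perform this step $J$ times with independent sets $V$. The expected discarded mass is at most $J2^{-s/2^J}$ in total. If any mass survives, then some set of the original support has at most $s/2^J$ elements outside the union of the sets $V$. This union is a random set of density at most $Jp\le1/2$.
\end{proof}

\paragraph{Two restrictions.}
Let $S\subset[n]^M$ be $d$-wide. By \eqref{eq:fekete} we may assume that $d$ is large in terms of $n$. Put $\lambda=(n-1)^{-2}$ and $\eps=2/(n-1)$.

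For a set $I$ of coordinates and $a\in[n]^I$, let $S[a]=\{x\in S:x_I=a\}$. Choose $I$ and $a,b\in[n]^I$ maximizing $\abs{S[a]}\abs{S[b]}\lambda^{-\dist(a,b)}$, and put $m=\dist(a,b)$. Comparison with $I=\emptyset$ gives
\begin{equation}\label{eq:restrict}
 \abs S^2\le\abs{S[a]}\abs{S[b]}(n-1)^{2m}.
\end{equation}
Let $X$ and $X'$ be uniformly distributed on $S[a]$ and $S[b]$, with marginals $p_i$ and $p_i'$. For every $T$ disjoint from $I$ and all $v,v'\in[n]^T$, maximality gives
\begin{equation}\label{eq:pair}
 \Pr[X_T=v]\Pr[X'_T=v']\le\lambda^{\dist(v,v')}.
\end{equation}
In particular, for $i\notin I$ both $p_i(c)(1-p_i'(c))$ and $p_i'(c)(1-p_i(c))$ are at most $\eps/2$. So $p_i(c)$ and $p_i'(c)$ are either both at least $1-\eps$ or both at most $\eps$. If the former holds for some $c$, we call $i$ \emph{pinned} and set $y_i=c$. Let $F$ be the set of the remaining coordinates outside $I$.

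Encode each word $x$ by the set
\[
 \hat x=\{(i,x_i):i\in F\}\cup\{i\text{ pinned}:x_i\ne y_i\},
\]
and let $k(x)=\abs{\hat x}-\abs F$. For $x\in S[a]$ and $x'\in S[b]$ we have
\begin{equation}\label{eq:far}
 d\ge\dist(x,x')\ge m+\abs F+k(x)+k(x')-2\abs{\hat x\cap\hat x'}.
\end{equation}
Also $d\ge\E\dist(x,X')\ge(1-\eps)\abs{\hat x}$, so $\abs{\hat x}\le2d$. The same holds for $\hat x'$.

\paragraph{The encodings are spread.}
Let $v\in[n]^T$ differ from $y$ in every pinned coordinate of $T$. Take logarithms in \eqref{eq:pair} and average over $v'=X'_T$. Writing $\mathrm H$ for entropy, we get
\[
 \log\Pr[X_T=v]\le\sum_{i\in T}\bigl(\mathrm H(X_i')-2(1-\eps)\log(n-1)\bigr).
\]
Here $\mathrm H(X_i')\le\log n$ for $i\in F$, and $\mathrm H(X_i')\le\log2+\eps\log n$ for pinned $i$. For large $n$ the summand is therefore at most $\log(3/n)$ in the first case and at most $\log(3/n^2)$ in the second. Summing over the symbols in the pinned coordinates shows that the law of $\hat X$ is $(n/3)$-spread. By symmetry so is that of $\hat X'$.

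Let $k$ and $k'$ be medians of $k(X)$ and $k(X')$. Conditioned on $k(X)\ge k$ and on $k(X')\ge k'$ respectively, the two laws are $(n/6)$-spread. Apply Lemma~\ref{lem:spread} with $s=2d$ and $J=\lfloor n/192\rfloor$, to the first law with $W$ and to the second with the complement of $W$. Since $d$ is large, some $W$ works for both. We obtain $x$ and $x'$ with $k(x)\ge k$, $k(x')\ge k'$ and $\abs{\hat x\cap\hat x'}\le4d/2^J$. By \eqref{eq:far},
\begin{equation}\label{eq:budget}
 m+\abs F+k+k'\le d+8d/2^J.
\end{equation}

\paragraph{Counting.}
Let $Y$ equal $a$ on $I$, equal $y$ on the pinned coordinates, and be uniformly random on $F$. Since $(1+(n-1)\lambda)/n=1/(n-1)$, each $x\in S[a]$ satisfies $\E\lambda^{\dist(x,Y)}=(n-1)^{-\abs F-2k(x)}$. At least half of these words have $k(x)\le k$, so Lemma~\ref{lem:weak} yields
\[
 \abs{S[a]}\le2(n-1)^{\abs F+2k}\Bigl(\frac n{n-1}\Bigr)^{nd/(n-1)}.
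\]
The same bound with $k'$ holds for $S[b]$. Combining these with \eqref{eq:restrict} and \eqref{eq:budget}, we find that $\abs S\le2\gamma_n^d(n-1)^{8d/2^J}$. By \eqref{eq:fekete}, every $d$ satisfies $f(n,d)^{1/d}\le\gamma_n(n-1)^{8/2^J}$. For large $n$ this is at most $\gamma_n+e^{-n/300}$.\qed

\section{Binary and other small alphabets: proof of Theorem~\ref{thm:small}}
Let $S\subset[n]^M$ be $d$-wide, and let $N_0=d+\frac{nd}{2(n-1)}$. We prove that
\begin{equation}\label{eq:small}
 \abs S\le\kappa^{-d/2}\bigl(1+(n-1)\kappa\bigr)^{N_0}\qquad\text{for }0<\kappa\le(n-1)^{-2}.
\end{equation}
The theorem follows on taking $\kappa=1/3$ if $n=2$, and $\kappa=(n-1)^{-2}$ otherwise.

\paragraph{The quantity to maximize.}
Fix $N>N_0$ and $0<\lambda_1<1$. Consider a set $I$ of $m$ coordinates and patterns $a,b\in[n]^I$ that differ in every coordinate, with $S[a]$ and $S[b]$ nonempty. Necessarily $m\le d$. For a word $y$ on the complement $\bar I$ of $I$ and for $\lambda\in[0,\lambda_1]$, put
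\[
 Z_a=\sum_{x\in S[a]}\lambda^{\dist(x_{\bar I},y)},\qquad
 G=\frac{Z_aZ_b\,\kappa^{d-m}}{(1+(n-1)\kappa\lambda)^{2(N-m)}}.
\]
We claim that $G\le1$ always. Taking $I=\emptyset$, $\lambda=\lambda_1\to1$ and $N\to N_0$ then gives \eqref{eq:small}.

The claim is clear when $\lambda=0$. Suppose that $G$ attains its maximum, over all the choices above, at a point with $\lambda>0$. Let $X$ and $X'$ be the random words on $\bar I$ associated with $Z_a$ and $Z_b$ as in Section~\ref{sec:weak}, with marginals $p_i$ and $p_i'$. Put
\[
 k=\E\dist(X,y),\qquad k'=\E\dist(X',y),\qquad q=\frac{(n-1)\kappa\lambda}{1+(n-1)\kappa\lambda}<\frac1n.
\]
Differentiating in $\lambda$ gives
\begin{equation}\label{eq:deriv}
 k+k'\ge2q(N-m).
\end{equation}

\paragraph{The marginals are concentrated.}
Let $i\notin I$. Extend $a$ and $b$ to the coordinate $i$ by distinct symbols $c$ and $c'$. One of these differs from $y_i$, so $G$ is multiplied by at least $p_i(c)p_i'(c')(1+(n-1)\kappa\lambda)^2/(\kappa\lambda)$. Hence
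\begin{equation}\label{eq:onecoord}
 p_i(c)p_i'(c')\le\frac{q(1-q)}{n-1}<\frac1{n^2}\qquad\text{whenever }c\ne c'.
\end{equation}
So $p_i$ and $p_i'$ have the same most likely symbol $e$. Say $p_i(e)\le p_i'(e)$. Summing \eqref{eq:onecoord} over $c\ne e$ with $c'=e$ gives $(1-p_i(e))p_i(e)\le q(1-q)$. As $p_i(e)\ge1/n>q$, both $p_i(e)$ and $p_i'(e)$ are at least $1-q$. By \eqref{eq:onecoord}, all the other probabilities are at most $q/(n-1)$.

We must have $e=y_i$, since otherwise by \eqref{eq:flip} replacing $y_i$ with $e$ would increase both $Z_a$ and $Z_b$. Thus \eqref{eq:gap} applies to both $X$ and $X'$ with $\rho=1-\frac{nq}{n-1}\in(0,1)$.

\paragraph{Using a distant word.}
By symmetry assume that $k\ge k'$. Take $r\in S$ at distance at least $d$ from the word $(a,y)$, and let $h=\dist(r_{\bar I},y)$. Since $r$ is within $d$ of all of $S$, inequality \eqref{eq:gap} gives
\[
 k+\rho h\le d-\dist(r_I,a)\le h,\qquad k'+\rho h\le d-\dist(r_I,b).
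\]
The first chain implies $k+k'\le2(1-\rho)h$. Since $\dist(r_I,a)+\dist(r_I,b)\ge m$, we also have $k+k'\le2d-m-2\rho h$. Averaging these two bounds with weights $\rho$ and $1-\rho$, and then using $m\le d$, we obtain
\[
 k+k'\le\frac{nq}{n-1}(2d-m)\le2q(N_0-m).
\]
This contradicts \eqref{eq:deriv}.\qed

\section{Large \texorpdfstring{$d$}{d}-maximal sets: proof of Theorem~\ref{thm:constr}}
We build a $d$-wide set on $m$ \emph{dense} and $K$ \emph{sparse} coordinates. It consists of a large set of words having $qK$ nonzero symbols in the sparse part, and a small set of words having $wK$ nonzero symbols there, where $w>q$. We show that a word close to all of the small set is far from some word of the large set.

\paragraph{Fractional words.}
A \emph{fractional word} is a sequence of probability vectors on $[n]$. Ordinary words are a special case, and we extend the distance by $\dist(x,y)=\sum_i(1-\langle x_i,y_i\rangle)$.

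Put $\theta=1-1/n$ and $\delta(q,p)=q+p-qp/\theta$. For $\xi\in[0,1]^K$, let $\xi^\circ$ be the fractional word whose $i$th entry has mass $1-\xi_i$ on $0$ and mass $\xi_i/(n-1)$ on each other symbol. Suppose that $\xi$ has mean $q$, and that the indicator vector $Y$ of the support of a word $y$ has mean $p$. Then
\begin{equation}\label{eq:circ}
 \dist(\xi^\circ,y)=K\delta(q,p)-\langle\xi-q,Y-p\rangle/\theta,
\end{equation}
where scalars stand for constant vectors.

\paragraph{Parameters.}
Let $(q_*,u,\beta)$ be $(1/4,\,2,\,4)$ if $n=2$, and $(1/n,\,(n-1)(n-2),\,n-1)$ if $n\ge3$. In both cases $\theta(1-\theta)=\beta q_*^2$ and $u/n=\beta(\theta-q_*)$.

Fix a small $\eps>0$. Let $t_1$ tend to infinity through the powers of $n$, and put $\phi=(n-1)/(t_1-1)$. Choose $t\equiv u\pmod n$ so that $t\phi\to(1-\eps)\beta$, and put $w=\theta+u/(nt)$. Then $(1-w)t$ is an integer. Asymptotic notation refers to $t\to\infty$, uniformly in $K$. Define
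\[
 g_1=\frac mn,\quad e_1=\frac{\theta m}{t_1-1}=\phi g_1,\quad
 g_2=\frac{Kq^2}\theta,\quad e_2=\frac{Kw(1-w)}{\theta(t-1)},\quad
 \Lambda=\frac{e_2}{\phi g_2}.
\]
We shall choose $q$ and $m/K$ so that the following three numbers are equal, and we call their common value $d$:
\begin{equation}\label{eq:tune}
 m+2qK=\theta m+K\delta(q,w)=\theta m+e_1+K\delta(w,w)+e_2.
\end{equation}
The first equation says that $m/K=n(w-q-qw/\theta)$. The second then becomes $L(q)=0$ for the affine function
\[
 L(q)=(w-\theta)(w-q)-\frac{w(1-w)}{t-1}-\phi\,(\theta w-\theta q-qw).
\]
As $t\to\infty$,
\[
 tL(q)/\beta\to\eps\theta(\theta-2q_*)+(\theta+q_*-2\eps\theta)(q-q_*).
\]
So $L$ is increasing, and its root $q$ is rational and tends to a limit $q_\eps$ with $q_*-O(\eps)\le q_\eps\le q_*$. Moreover $\Lambda\to q_*^2/((1-\eps)q_\eps^2)$. Hence, for small $\eps$ and large $t$,
\begin{equation}\label{eq:Lambda}
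 1+\eps/2\le\Lambda\le1.1.
\end{equation}
We also need $m>0$, which means that $q<q_0:=\theta w/(\theta+w)$. For $n\ge4$ this holds because $q_*<\theta/2$. For $n=2,3$ a direct computation gives $(t-1)(w-\theta)w-(1-w)(\theta+w)=2/(nt)>0$, which implies $L(q_0)>0$.

Finally, $K$ is taken very large in terms of $t$, and divisible enough for the counts below to be integers.

\paragraph{The set.}
We specify a small family of words by listing its columns. Each column is repeated equally often, and the coordinates carrying the same column form a \emph{block}.

In the dense part, $R_1$ consists of $t_1$ words $r^j\in[n]^m$. For $n\ge5$ we use all columns in which every symbol occurs $t_1/n$ times. For $n\le4$ we index the words by an $\mathbb F_n$-vector space of size $t_1$, and the columns are the nonzero linear functionals, one from each proportionality class. In both cases distinct words are at distance $\theta m+e_1$. Let $A_1$ be the set of words at distance exactly $\theta m$ from every word of $R_1$. Call a word \emph{balanced} if all symbols are equally frequent in each block. Balanced words lie in $A_1$.

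In the sparse part, $R_2$ consists of words $r^{j,k}\in[n]^K$ with $1\le j\le t$ and $1\le k\le2n-2$. A column is thus an array $(\omega_{j,k})$. We use all arrays in which $(1-w)t$ rows are zero and each other row contains every nonzero symbol twice. For a fixed $j$, the words $r^{j,k}$ have a common support, with indicator vector $P_j$, and their average is $P_j^\circ$.

The vectors $P_j-w$ sum to zero and have pairwise inner products $-\theta e_2$. By symmetry and \eqref{eq:circ}, words with different $j$ are at distance $K\delta(w,w)+e_2$. Words with the same $j$ are at distance at most $wK(1-\frac1{2n-3})$, which is smaller for large $t$.

Let $A_2$ be the set of words with exactly $qK$ nonzero symbols that are at distance exactly $K\delta(q,w)$ from every word of $R_2$. Here we call a word \emph{balanced} if each nonzero symbol has frequency $q/(n-1)$ in each block. Balanced words lie in $A_2$.

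By \eqref{eq:tune}, the set
\[
 S=(A_1\times A_2)\cup(R_1\times R_2)
\]
has diameter at most $d$. To show that it is $d$-wide we need two tools.

\begin{lemma}\label{lem:simplex}
Let vectors $\rho_1,\dotsc,\rho_t$ sum to zero and have pairwise inner products $-e<0$. For a vector $z$, put $\sigma=\max_j\langle-z,\rho_j\rangle/e$. Then the orthogonal projection of $z$ on the span of the $\rho_j$ has the form $\sum s_j\rho_j$, with $s_j\ge0$ and $\sum s_j=\sigma$.
\end{lemma}
\begin{proof}
Adding a constant to all the coefficients does not change the sum, so we may assume that $\min s_j=0$. Now use $\langle z,\rho_j\rangle=e(ts_j-\sum_ls_l)$.
\end{proof}

The second tool is rounding in the manner of Beck and Fiala \cite{BF}, as used in \cite{BS}.

\begin{lemma}\label{lem:round}
Given a fractional word $z$ and $M$ words $r$, there is a word $x$ with $\abs{\dist(x,r)-\dist(z,r)}\le\sqrt{M\log2M}$ for each $r$. Suppose moreover that the coordinates are split into classes on which $z$ and all the words $r$ are constant. Then we may require that each symbol $a$ occurs in $x$ at least $\lfloor\abs Cz_C(a)\rfloor$ times in each class $C$.
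\end{lemma}
\begin{proof}
Redistribute the mass within each class so that the required symbols are assigned outright. This does not change the $M$ distances. The fractional words with these assignments and these distances form a polytope, and a vertex of it has at most $M$ fractional coordinates. Sample these coordinates independently, and apply Hoeffding's inequality and the union bound.
\end{proof}

\paragraph{Finding a distant word in the dense part.}
\begin{lemma}\label{lem:dense}
For every $y\in[n]^m$ there are $\sigma\ge0$, $r\in R_1$ and $x\in A_1$ such that
\[
 \dist(y,r)=\theta m+\sigma e_1,\qquad\dist(y,x)\ge\theta m+(1-\sigma)g_1-O(t^{2/3}).
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the uniform fractional word, so that $\dist(x,y)=\theta m-\langle x-\mu,y-\mu\rangle$. Lemma~\ref{lem:simplex}, applied to the vectors $r^j-\mu$ and $y-\mu$, provides $\sigma$ and $r$. If $\sigma\ge1$, then some balanced $x$ works, because a random one is at expected distance $\theta m$ from $y$.

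Let $\sigma<1$. The vector $v=y-\mu-\sum s_j(r^j-\mu)$ is orthogonal to every $r^j-\mu$, and $\norm v^2\ge(1-\sigma^2)\theta m$. Its entries satisfy $v_i(y_i)\le1-(1-\sigma)/n$, and $v_i(a)\le0$ for $a\ne y_i$. Therefore
\[
 z=\mu-\frac v{(n-1)(1+\sigma)}
\]
is a fractional word, and $z_i(a)\ge1/n$ for $a\ne y_i$. It is at distance exactly $\theta m$ from each $r^j$, and at distance at least $\theta m+(1-\sigma)g_1$ from $y$. It remains to round $z$.

Suppose that $n\le4$. There are $(t_1-1)/(n-1)$ blocks. By counting dimensions, the $r^j-\mu$ span all vectors that are constant on blocks and have zero sum in each coordinate. So $v$ sums to zero over each block, and $z$ gives each symbol the same total mass in each block. Such fractional words form a product of transportation polytopes, whose vertices are the balanced words. One of the vertices is at least as far from $y$ as $z$ is.

Suppose that $n\ge5$. For each column $\omega$, let $a_\omega$ be a most frequent symbol of $y$ in the block of $\omega$. Apply Lemma~\ref{lem:round} to $z$ and $R_1\cup\{y\}$, with classes determined by the block and the symbol of $y$, and call the result $x$. For each $a\ne a_\omega$, the block of $\omega$ has many coordinates with $y_i=a_\omega$ and $x_i=a$; their number tends to infinity with $K$. Changing such an $x_i$ to $b\ne a_\omega$ preserves $\dist(x,y)$. It adds $\one_{\omega^{-1}(a)}-\one_{\omega^{-1}(b)}$ to the vector of errors $(\dist(x,r^j)-\theta m)_j$. Let $\Gamma\subset\mathbb Z^{t_1}$ be the group generated by these vectors. For each column $\omega$, all but at most one of the $n$ vectors $\one_{\omega^{-1}(a)}$ lie in a single coset of $\Gamma$.

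Call indices $j$ and $l$ equivalent if $\one_{\{j\}}-\one_{\{l\}}\in\Gamma$. We claim that of any two disjoint pairs of indices, one is equivalent. Take a column $\omega$ that gives the four indices distinct symbols. For one of the pairs, say $\{j,l\}$, both symbols differ from $a_\omega$. Swap the entries $j$ and $l$ of $\omega$. At least $n-3\ge2$ of the indicator vectors in the common coset are unaffected, so the new column has the same common coset. One of the two altered vectors lies in it, which proves the claim.

It follows that there is an index $j_0$ such that all the other indices are equivalent. Make the error at $j_0$ zero by changing $O(\sqrt{t\log t})$ symbols of $x$. The errors always sum to zero, so the error vector now lies in $\Gamma$. Both $\Gamma$ and this vector range over a finite set that does not depend on $K$. Hence a bounded number of the changes described above cancel all the errors, and these changes are available when $K$ is large.
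\end{proof}

\paragraph{Finding a distant word in the sparse part.}
\begin{lemma}\label{lem:sparse}
Let $y\in[n]^K$ have $pK$ nonzero symbols, and write $p=q+s(w-q)$. There are $\sigma\ge0$ and $r\in R_2$ such that $\dist(y,r)\ge K\delta(w,p)+\sigma e_2$. If $0\le s\le1$, there is also $x\in A_2$ such that
\[
 \dist(y,x)\ge K\delta(q,p)+Dg_2-O(t^{2/3}),\qquad\text{where }D=1-s+\Lambda(s-\sigma).
\]
\end{lemma}
\begin{proof}
Let $Y$ be the indicator vector of the support of $y$. Apply Lemma~\ref{lem:simplex} to the vectors $P_j-w$ and $Y-p$. By \eqref{eq:circ}, some $P_j^\circ$ is at distance $K\delta(w,p)+\sigma e_2$ from $y$. Some $r^{j,k}$ is at least as far, and this is our $r$.

Now let $0\le s\le1$. A random balanced word is at expected distance $K\delta(q,p)$ from $y$, so we may assume that $D>0$. Since $D\le\Lambda(1-\sigma)$, this forces $\sigma<1$.

\emph{A fractional solution.} Put $v=Y-p-\sum s_j(P_j-w)$ and $B=1-p+\sigma w$. The vector $v$ has mean zero, is orthogonal to every $P_j-w$, and has entries in $[-1,B]$. The squared norm of the projection $\sum s_j(P_j-w)$ is at most $\sigma^2Kw(1-w)$. It also equals $\sum s_j\langle Y,P_j-w\rangle$, and so is at most $\sigma Kp(1-w)$. Thus
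\[
 \norm v^2/K\ge p(1-p)-\sigma(1-w)\min(\sigma w,p).
\]
If $p\ge1-w$, then $w(1-w)\le p(1-p)$, and the right side is at least $(1-\sigma^2)p(1-p)$. If $p\le1-w$, then $(1-w)\min(\sigma w,p)\le p(1-w-p)+p\sigma w$, and the right side is at least $(1-\sigma)Bp$. In both cases
\begin{equation}\label{eq:vnorm}
 \norm v^2\ge K(1-\sigma)B\,h(p),\qquad\text{where }
 h(p)=\min\Bigl(p,\ \frac{(1+\sigma)p(1-p)}{1-p+\sigma w}\Bigr).
\end{equation}
We claim that $(1-\sigma)h(p)\ge qD$. For fixed $\sigma$ the function $h$ is concave and $D$ is affine in $p$, so it suffices to check $p=w$ and $p=q$. At $p=w$ we have $D=\Lambda(1-\sigma)$, and $h(w)\ge2w(1-w)\ge\Lambda q$ by \eqref{eq:Lambda}. At $p=q$ we have $D=1-\Lambda\sigma$, and
\[
 h(q)/q\ge1-2\sigma\max(w+q-1,0)\ge1-(\Lambda-1)\sigma,
\]
by \eqref{eq:Lambda} and because $w+q-1\le o(1)$. The claim follows.

Let $\alpha=Kq^2D/\norm v^2$ and $\xi=q-\alpha v$. The claim and \eqref{eq:vnorm} give $\alpha\le q/B$, so $\xi\ge0$. Since $D\le\Lambda(1-\sigma)$ and $Bh(p)\ge p(1-p)\ge q(1-q)-o(1)$, we also have $\alpha\le\Lambda q/(1-q)+o(1)$. As $q\le1/3+o(1)$, the entries of $\xi$ are at most $q+\alpha<0.9$. By \eqref{eq:circ}, the fractional word $\xi^\circ$ is at distance exactly $K\delta(q,w)$ from each word of $R_2$, and at distance $K\delta(q,p)+Dg_2$ from $y$.

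\emph{Rounding.} Multiply $\xi$ by $1-t^{2/3}/(qK)$. This changes the distance to $y$ by at most $t^{2/3}$, and the distance to each word of $R_2$ by $t^{2/3}(w-\theta)/\theta=o(1)$. Apply Lemma~\ref{lem:round} with $R_2$, $y$ and the zero word, using classes determined by the block and the symbol of $y$. The resulting word $x$ has many zeros in every block. It has $qK-\ell$ nonzero symbols, where $\ell=(1+o(1))t^{2/3}$, and its errors satisfy
\[
 \epsilon_{j,k}:=\dist(x,r^{j,k})-K\delta(q,w)=O(\sqrt{t\log t})=o(\ell).
\]
We shall cancel the errors by changing $\ell$ zeros of $x$ into ones, which will complete the proof.

Such a change in the block of $\omega$ increases $\epsilon_{j,k}$ by one if $\omega_{j,k}=0$, decreases it by one if $\omega_{j,k}=1$, and otherwise preserves it. Put
\[
 z_j=\frac\ell n-\frac1{2n}\sum_k\epsilon_{j,k}=\Bigl(\frac1n+o(1)\Bigr)\ell.
\]
It suffices to find $\ell$ columns such that row $j$ is zero in exactly $z_j$ of them and $\omega_{j,k}=1$ in exactly $z_j+\epsilon_{j,k}$ of them.

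The residue modulo $2n$ of $\sum_k\dist(x,r^{j,k})+2\dist(x,0)$ does not depend on $x$. Comparison with a balanced word therefore shows that $z_j$ is an integer. The average of $R_2$ is $w^\circ$, so the average error is $\ell(w-\theta)/\theta$. Hence
\[
 \sum_jz_j=(1-w)t\ell,\qquad\sum_k(z_j+\epsilon_{j,k})=2(\ell-z_j).
\]
Also $0\le z_j+\epsilon_{j,k}\le\ell-z_j$. For $n\ge3$ this follows from the estimates above. For $n=2$ it holds because the two summands in the last sum are equal.

Any integers between $0$ and $E$ with sum $bE$ are the row sums of a $\{0,1\}$-matrix with $E$ columns and $b$ ones per column: place the ones row by row, cycling through the columns. Use this once to choose the zero rows of our $\ell$ columns. Then use it for each $j$ to place the two ones of row $j$ in the $\ell-z_j$ columns where that row is nonzero. Fill in the other symbols in any admissible way.
\end{proof}

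\paragraph{The set is wide.}
Suppose that a word $y$ is within $d-1$ of all of $R_1\times R_2$. Apply Lemmas~\ref{lem:dense} and~\ref{lem:sparse} to its two parts, obtaining $\sigma_1$, $\sigma_2$ and $p=q+s(w-q)$. Since $\delta$ is affine in each variable, \eqref{eq:tune} gives
\[
 \theta m+K\delta(w,p)=d-s(e_1+e_2),\qquad\theta m+K\delta(q,p)=d-(1-s)(g_1+g_2).
\]
The first identity and the assumption on $y$ imply
\[
 (s-\sigma_1)e_1+(s-\sigma_2)e_2\ge1,
\]
and in particular $s>0$. If $s>1$, then by the second identity a random balanced word of $A_1\times A_2$ is at expected distance more than $d$ from $y$. If $s\le1$, the two lemmas provide $x\in A_1\times A_2$ with
\begin{align*}
 \dist(y,x)&\ge d+(s-\sigma_1)g_1+\Lambda(s-\sigma_2)g_2-O(t^{2/3})\\
 &=d+\frac{(s-\sigma_1)e_1+(s-\sigma_2)e_2}\phi-O(t^{2/3})\ \ge\ d+\frac1\phi-O(t^{2/3}).
\end{align*}
Since $1/\phi$ is of order $t$, this exceeds $d$. So $S$ is $d$-wide.

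\paragraph{The size.}
Count the balanced words and let $K\to\infty$. By \eqref{eq:fekete},
\[
 \lim_{d\to\infty}\frac{\log f(n,d)}d\ge\frac{(m/K)\log n+\mathrm H(q)+q\log(n-1)}{m/K+2q},
\]
where $\mathrm H(q)=-q\log q-(1-q)\log(1-q)$. Now let $t\to\infty$ and then $\eps\to0$, so that $q\to q_*$ and $m/K\to n(\theta-2q_*)$.

For $n=2$ we have $m/K\to0$, and the right side tends to $2\mathrm H(1/4)=\log\gamma_2$. For $n\ge3$ we have $m/K\to n-3$, and the right side tends to
\[
 \frac{n\log n-\log(n-1)}{n-1}=\log\gamma_n.
\]
This proves Theorem~\ref{thm:constr}.\qed

\end{document}
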